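# Integrable Scalar Cosmologies with Three Exponentials

Claude

*Autonomous unpublished manuscript*

### Two new families and a classification in all degrees

**Abstract.** We show that the spatially flat one-scalar cosmologies with potentials $C_1e^{4\varphi}+C_2e^{\varphi}+C_3e^{-\varphi/2}$ and $C_1e^{3\varphi}+C_2e^{4\varphi/3}+C_3e^{-\varphi/3}$ are integrable for all couplings, and we solve them in elementary functions. Their conserved charges have degree four and six, and generically none of lower degree exists. We then classify the integrable finite sums of exponentials that have a Minkowski vacuum, an underdamped minimum or, more generally, a non-resonant vacuum, with no bound on the number of terms or on the degree of the charge. The two families are the only additions to the list of Fré, Sagnotti and Sorin. In particular, exactly three families with three or more exponentials are integrable for arbitrary couplings.

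## 1. Introduction

Supergravity and string compactifications typically give a scalar field a potential that is a sum of exponentials. When such a model is integrable, its history can be followed from the initial singularity to the final vacuum without the slow-roll approximation.

The standard list of integrable potentials is due to Fré, Sagnotti and Sorin [1], who found nine families and 26 sporadic cases and left open whether these are exhaustive. Only one of their families has three independent couplings. It was first obtained from a Noether symmetry [2]:

$$V_2=C_1e^{\varphi}+C_2+C_3e^{-\varphi}.\tag{1.1}$$

Sokolov and Sorin [3] later determined all potentials with a charge of degree one or two in the momenta. They also found new ones with a cubic charge, among them $(e^{-\varphi/6}-c\,e^{3\varphi/2})^2$, and excluded charges of degree up to three for the Starobinsky potential. Other developments add matter and curvature [4], or build potentials around one prescribed trajectory [5].

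Three questions remain:

1. Are there other sums of three or more exponentials that are integrable for arbitrary couplings?
2. Which integrable sums have a minimum about which the scalar oscillates, as reheating requires?
3. Can charges of *every* degree be excluded for the potentials used in inflation and in String Theory?

The answer to the first question is that there are exactly two more families, up to $\varphi\to-\varphi$:

$$V_4=C_1e^{4\varphi}+C_2e^{\varphi}+C_3e^{-\varphi/2},\qquad V_6=C_1e^{3\varphi}+C_2e^{4\varphi/3}+C_3e^{-\varphi/3}.\tag{1.2}$$

The potential of [3] quoted above is the member of $V_6$ with vanishing vacuum energy. Members with only two terms reduce to generalized Emden–Fowler equations, which are extensively tabulated [6], and we claim no novelty for them.

The second question is settled by the theorem of Section 5: these three families and the known powers of a hyperbolic sine are the only possibilities. The same analysis answers the third question for the Starobinsky potential and for the potentials of brane supersymmetry breaking.

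The proof uses the reduction to an Abel equation (see [7]) and series expansions of invariant curves, in the spirit of [8]. Our conditions on the extreme exponents are analogues of those found by Kozlov and Treshchev [9] for exponential interactions with a positive kinetic term and arbitrary energy.

Section 2 fixes the notation. Section 3 solves the new families, and Section 4 describes their solutions. Section 5 proves the classification, and Section 6 contains our conclusions.

## 2. The Effective Dynamical System

### 2.1 Equations and conserved charges

We use the variables of [1]. In four dimensions the scale factor is $e^{A/3}$, the cosmic time obeys $dt_c=e^{B}dt$, and

$$L=e^{A-B}\left[-\tfrac12\dot A^2+\tfrac12\dot\varphi^2-e^{2B}V(\varphi)\right].$$

In terms of $P=d(A+\varphi)/dt_c$ and $Q=d(A-\varphi)/dt_c$, the field equations are

$$PQ=2V,\qquad \frac{dP}{dt_c}=-P\,\frac{d\varphi}{dt_c}-V',\qquad \frac{dQ}{dt_c}=Q\,\frac{d\varphi}{dt_c}+V'.\tag{2.1}$$

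A *charge* is a polynomial in $P,Q$, with coefficients analytic in $(A,\varphi)$ on some open set, that is conserved and non-constant on the constraint surface $PQ=2V$. As in [3], we call $V$ *integrable* if it has a charge.

### 2.2 Exponential sums and their vacua

An *exponential sum* is a potential

$$V=\sum_{i=1}^nC_i\,e^{2\gamma_i\varphi},\qquad n\ge2,\quad C_i\ne0,$$

with real exponents $\gamma_1>\dots>\gamma_n$. We shall use two standard facts: such a sum has complex zeros, and their orders are at most $n-1$.

A *vacuum* is a real or complex zero $\varphi_c$ of $V'$. If $V(\varphi_c)\neq0$, small deviations from it behave as $e^{\lambda_\pm A}$, where

$$\lambda^2+\lambda+\frac{V''(\varphi_c)}{2V(\varphi_c)}=0.\tag{2.2}$$

We call the vacuum *resonant* if $V(\varphi_c)\ne0$ and the $\lambda_\pm$ are non-zero rational linear combinations of $1,\gamma_1,\dots,\gamma_n$. For given exponents this allows only countably many values of $V''/V$. Minkowski vacua, underdamped minima and stationary inflection points are all non-resonant.

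For $n=2$ all zeros of $V$ are simple, and $V''/2V=-2\gamma_1\gamma_2$ at every vacuum. Two families of [1] therefore have only resonant vacua:

- family (2), with exponents $\gamma$ and $(\gamma\pm1)/2$, for which $\lambda=\pm\gamma$ or $-1\mp\gamma$;
- family (9), with $\gamma_1\gamma_2=1$, for which $\lambda=1$ or $-2$.

## 3. Two Further Integrable Families

### 3.1 A common gauge

Write $V=e^{-2c\varphi}u(x)$ with $x=e^{2(1-c)\varphi}$, and choose $B=(2c-1)\varphi$. Dots now denote derivatives with respect to the corresponding time $t$. With $q=\dot A-\dot\varphi=e^BQ$, eqs. (2.1) become

$$\dot q=2(1-c)\,u'(x)-c\,q^2,\qquad q\,\dot x=(1-c)\,(2u-xq^2).\tag{3.1}$$

We take $C_1\neq0$ below. The charges that we find are polynomial in the couplings, so they remain conserved for $C_1=0$.

### 3.2 The quartic family

For $V_4$ one has $c=\frac14$ and $u=C_1x^3+C_2x+C_3$. Differentiating (3.1) gives

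$$\ddot q=9C_1x\dot x-\tfrac12q\dot q,\qquad \ddot x=-\tfrac32x\dot q-\tfrac12q\dot x.\tag{3.2}$$

It follows at once that

$$F_4=e^{A-\varphi}\left(\dot q^2+6C_1\dot x^2\right)\tag{3.3}$$

is conserved. By (3.1), it is a polynomial of degree four in the velocities.

To solve the system, let $6C_1\kappa^2=-1$ and $w=x+\kappa q$. Eqs. (3.1) and (3.2) give

$$u(w)=\tfrac23\,q\,\dot w,\qquad \ddot w=\left(9C_1\kappa x-\tfrac12q\right)\dot w .$$

Define $\psi$ by $w=2\kappa\dot\psi/\psi$. Then

$$\frac1\psi\,u\!\left(2\kappa\frac{d}{dt}\right)\psi=u(w)+C_1\left(6\kappa w\dot w+4\kappa^2\ddot w\right)=u(w)+4C_1\kappa^2q\dot w=0 .$$

Thus $\psi$ solves a *linear* equation with constant coefficients. Denoting by $\psi_\pm$ the functions for the two signs of $\kappa$, and normalizing them suitably, we obtain

$$e^{A-\varphi}=\psi_+\psi_-,\qquad e^{3\varphi/2}=\kappa\,\frac{d}{dt}\log\frac{\psi_+}{\psi_-}.$$

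For $C_1>0$ and distinct roots $x_j$ of $u$, this reads

$$e^{A-\varphi}=|\psi|^2,\qquad e^{3\varphi/2}=\sqrt{\frac{2}{3C_1}}\ \mathrm{Im}\,\frac{\dot\psi}{\psi},\qquad \psi=\sum_{j=1}^3a_j\,e^{\,i\sqrt{3C_1/2}\;x_jt}.\tag{3.4}$$

The $a_j$ are fixed by $\psi,\dot\psi,\ddot\psi$ at one instant, and hence by the cosmological initial data. Repeated roots bring in the usual powers of $t$.

### 3.3 The sextic family

For $V_6$ one has $c=\frac16$ and $u=C_1x^2+C_2x+C_3=C_1(x-x_1)(x-x_2)$. Let

$$L_j=10C_1(x-x_j),\qquad m_j=q+\frac{L_j}{q},\qquad \omega_j^2=\frac5{18}\,(C_2-3C_1x_j).$$

The identity $u'L_j-10C_1u=L_j^2/10$ turns (3.1) into two decoupled Riccati equations,

$$\dot m_j=6\omega_j^2-\tfrac16m_j^2 .\tag{3.5}$$

Moreover $m_1+m_2=3q+6\dot q/q$, so that

$$F_6=e^{A-\varphi}\,q^2\,(m_1^2-36\omega_1^2)(m_2^2-36\omega_2^2)\tag{3.6}$$

has logarithmic derivative $q+2\dot q/q-(m_1+m_2)/3=0$. The only negative power of $q$ in (3.6) occurs in the term $(100C_1u/q)^2$, and $u/q=xe^BP/2$. Hence $F_6$ is a polynomial of degree six in the velocities.

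Setting $m_j=6\dot\chi_j/\chi_j$ gives $\ddot\chi_j=\omega_j^2\chi_j$. For $x_1\ne x_2$, the relation $m_1-m_2=12(\omega_1^2-\omega_2^2)/q$ then gives $q=2\dot W/W$, where $W=\dot\chi_1\chi_2-\chi_1\dot\chi_2$. After rescaling $\chi_1$ and using the first of eqs. (3.1), we obtain

$$e^{A-\varphi}=W^2,\qquad 2C_1e^{5\varphi/3}+C_2=\frac65\,\frac{\ddot W}{W}-\frac45\,\frac{\dot W^2}{W^2}.\tag{3.7}$$

The Wronskian $W$, familiar from two-soliton solutions, has exponents $\pm\omega_1\pm\omega_2$. It therefore obeys

$$\frac{d^4W}{dt^4}-\frac{25}{9}\,C_2\,\ddot W+\frac{25}{36}\,(C_2^2-4C_1C_3)\,W=0 .\tag{3.8}$$

By continuity in the couplings, (3.7) and (3.8) also hold for $x_1=x_2$.

**Table 1.** The integrable families with three couplings.

| Potential | Exponents $\gamma_i$ | Gauge $B$ | Degree of the charge | Solution |
|---|---|---|---|---|
| $V_2$ | $\frac12,\ 0,\ -\frac12$ | $0$ | 2 | [1, 2] |
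| $V_4$ | $2,\ \frac12,\ -\frac14$ | $-\varphi/2$ | 4 | eq. (3.4) |
| $V_6$ | $\frac32,\ \frac23,\ -\frac16$ | $-2\varphi/3$ | 6 | eq. (3.7) |

## 4. Properties of the Exact Solutions

The solutions apply on intervals where $0<x<\infty$. For $C_1,C_3>0$ both potentials are wells with a single minimum, and they combine three features:

- The right wall has $\gamma_1>1$, the regime of the climbing phenomenon [1, 10].
- The left wall supports power-law inflation, with the four-dimensional scale factor growing as $t_c^{16/3}$ for $V_4$ and as $t_c^{12}$ for $V_6$.
- The vacuum energy is adjustable. It changes sign at $C_2=-3(C_1C_3^2/4)^{1/3}$ for $V_4$ and at $C_2=-2\sqrt{C_1C_3}$ for $V_6$.

The Minkowski case $V_6=\frac{9}{50}e^{-\varphi/3}(e^{5\varphi/3}-1)^2$ is especially simple. One of its solutions is

$$e^{A-\varphi}=(t-\sin t)^2,\qquad e^{5\varphi/3}=1+\frac{10}{3}\,\frac{\sin t}{t-\sin t}-\frac{20}{9}\left(\frac{1-\cos t}{t-\sin t}\right)^2 .$$

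As $t\to0$ one finds $e^{5\varphi/3}\simeq t^2/140$ and $e^A\propto t_c^{36}$, which is the inflationary attractor. As $t\to\infty$ one finds $\varphi\simeq2\sin t/t$ and $e^A\simeq t^2$, which is a dust-like era. A single elementary formula thus covers inflation, its end and the subsequent oscillations.

For $C_2^2<4C_1C_3$, eq. (3.8) has two real and two imaginary exponents, and the oscillations die out in a de Sitter phase.

## 5. Completeness of the List

**Theorem.** *An exponential sum with at least one non-resonant vacuum is integrable if and only if, up to $\varphi\to-\varphi$, it belongs to one of the families $V_2,V_4,V_6$ (where $C_2$ may vanish) or equals*

$$\left(C_1e^{\beta\varphi}+C_2e^{-\beta\varphi}\right)^r,\qquad \beta=\frac2{r+2},\quad r=2,3,\dots\tag{5.1}$$

Up to a complex shift of $\varphi$, the potentials (5.1) belong to family (7) of [1]. Sufficiency therefore follows from [1] and Section 3. The rest of this section proves necessity.

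### 5.1 The normal form of a charge

The even and odd parts of a charge in $(P,Q)$ are conserved separately, and squaring makes an odd charge even. We may thus work with even charges.

Those of bounded degree correspond to Killing tensors of the metric $e^{2A}V(dA^2-d\varphi^2)$. Together with the constants they form a finite-dimensional space on which $\partial_A$ acts. Its Jordan form provides a charge of one of the types

$$F=e^{kA}G(\varphi,P,Q)\qquad\text{or}\qquad F=A+G(\varphi,P,Q).$$

Eliminate $Q=2V/P$ and write $G=\sum_jg_j(\varphi)P^j$. Conservation gives

$$g_j'+(k-j)g_j=2Vg_{j+2}'+2\left[(j+2)V'-(j+2+k)V\right]g_{j+2}.\tag{5.2}$$

For the second type, $k=0$ and a source is added at $j=0,-2$.

Solving downwards from the highest $j$ shows that each $e^{k\varphi}g_j$ is a finite sum of terms $\varphi^me^{\sigma\varphi}$, with $\sigma\in\mathbb Z+\sum_i2\gamma_i\mathbb Z$. The same argument applies to the expansion in $Q$. Hence $G$ is a polynomial in $P,Q$ with *entire* coefficients. Three reductions follow.

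*The second type excludes vacua.* At $P=Q$, conservation reads $V'(\partial_P-\partial_Q)G=P$. Since $G$ is even, the left side equals $V'PE(\varphi)$ with $E$ entire. Thus $V'E=1$, and $V'$ has no zeros.

*One can assume $k\ne0$.* Let $\Gamma=V'/2V$ and $y=dA/d\varphi=(P+Q)/(P-Q)$. Eqs. (2.1) give the Abel equation

$$y'=f(\varphi,y)\equiv(y^2-1)(1+\Gamma y).\tag{5.3}$$

If $k=0$, conservation makes $(P\partial_P-Q\partial_Q)G$ vanish at $P=Q$. Then

$$\tilde G=\frac{(P\partial_P-Q\partial_Q)G}{P-Q}\ \propto\ (y^2-1)^{3/2}\,V^{-1/2}\,\partial_yG$$

is a non-zero polynomial in $P,Q$. Its logarithmic derivative along (5.3) is $3y(1+\Gamma y)-\Gamma-\partial_yf=y$. Hence $e^{-A}\tilde G$ is a charge with $k=-1$, and we can use its square.

*One can remove the powers of $\varphi$.* The coefficient of the highest power of $\varphi$ in $G$ solves (5.2) by itself.

From now on $F=e^{kA}G$ is even, $k\neq0$, and the $e^{k\varphi}g_j$ are finite sums of real exponentials.

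### 5.2 A sum rule

Since $P^2=2Vz$ with $z=(y+1)/(y-1)$, the function $G$ is a Laurent polynomial in $z$. Its zero set is invariant under the flow, while the locus $z=1$ is not. Therefore

$$G=g(\varphi)\,(y-1)^{-a_+}(y+1)^{-a_-}\prod_i(y-y_i)^{n_i},\qquad \sum_in_i=a_++a_- ,$$

where $2a_+$ and $2a_-$ are the degrees of $G$ in $P$ and $Q$. The distinct *roots* $y_i(\varphi)$ are solutions of (5.3) other than $\pm1$. We define their *weights* and two related numbers by

$$\nu_i=\frac{n_i}{k},\qquad s_\pm=\frac{2a_\pm}{k},\qquad\text{so that}\qquad s\equiv\sum_i\nu_i=\frac{s_++s_-}{2}.$$

Along (5.3) one has $(\log G)'=-ky$. For any solution $y_i$, including $\pm1$,

$$\big(\log(y-y_i)\big)'=\Gamma\,(y^2+yy_i+y_i^2-1)+y+y_i .$$

Comparing the terms linear in $y$ gives the sum rule

$$\frac1\Gamma+\sum_i\nu_i\,(y_i+1)=s_+ .\tag{5.4}$$

Since $\Gamma$ is not constant, there is at least one root. The reflection $\varphi\to-\varphi$ reverses $\Gamma$ and $y$, and exchanges $s_+$ with $s_-$.

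### 5.3 The ends of the potential

For $\varphi\to+\infty$ we use formal series $\sum c_\sigma e^{-\sigma\varphi}$ with well-ordered sets of real exponents. They form an algebraically closed field [11], so every root has such an expansion, which solves (5.3) term by term.

Let $\gamma=\gamma_1$ and, if $\gamma\ne0$, let $\theta=\gamma-1/\gamma$. We call the differences $\gamma_1-\gamma_i$ with $i\geq2$ the *gaps*.

**Lemma 1.** *Assume $\gamma>-1$.*

*(a) $\gamma\ne1$.*

*(b) If $\gamma=0$, then $s_+<1$.*

*(c) If $\gamma\ne0$, each root either tends to $-1/\gamma$ or has $y+1\sim\mathrm{const}\cdot e^{-2(1-\gamma)\varphi}$, the latter only for $\gamma<1$. If $\mu$ is the total weight of the roots of the first kind, then*

$$s_+-1=(1-\mu)\,\frac{1-\gamma}{\gamma}.\tag{5.5}$$

*In particular, $k\in\mathbb Z+\gamma\mathbb Z$.*

*(d) If $\gamma\neq0$ and $s_+\ge1$, all gaps lie in the additive semigroup $S$ generated by those of $1-\gamma$ and $\theta/2$ that are positive. Moreover, the smallest gap is not $\theta/2$.*

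*Proof.* For $\gamma\ne0$ a root cannot grow, because $\Gamma y^3$ would dominate (5.3). It therefore tends to a value $y_*\in\{1,-1,-1/\gamma\}$. The linearization rates at these points are

$$\rho=2(1+\gamma),\qquad -2(1-\gamma),\qquad -\theta .$$

Since $y=\pm1$ are exact solutions, a root approaching one of them does so as $e^{\rho\varphi}$, which requires $\rho<0$. For $\gamma=1$ no root could exist, which proves (a). Eq. (5.5) is the constant term of (5.4). Multiplying it by $k\gamma$ completes (c).

For (b), let $\delta$ be the smallest gap, so that $\Gamma\sim\mathrm{const}\cdot e^{-2\delta\varphi}$. A bounded root tends to $-1$. For a growing root, $1+\Gamma y=y'/(y^2-1)\to0$, and hence

$$y+\frac1\Gamma=\frac{y'}{\Gamma\,(y^2-1)}\to-2\delta .$$

The sum rule then gives the growing roots total weight one, and yields $s_+=1-2\delta$.

For (d), let $\delta$ be the smallest gap outside $S$. The first term of $\Gamma-\gamma$ with exponent outside $2S$ is $\epsilon\,e^{-2\delta\varphi}$, with $\epsilon\neq0$. Whenever $-\rho$ is positive and belongs to a limit of roots, it lies in $2S$. Hence no root has a term with exponent outside $2S$ and below $2\delta$.

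The coefficient $\eta$ of $e^{-2\delta\varphi}$ in a root satisfies

$$(-2\delta-\rho)\,\eta=\epsilon\,y_*(y_*^2-1).\tag{5.6}$$

Thus $\eta=0$ for $y_*=-1$, and $\eta=\epsilon\theta/[\gamma^2(\theta-2\delta)]$ for $y_*=-1/\gamma$. At this order the sum rule gives

$$2\delta=(1-\mu)\,\theta=(1+\gamma)(1-s_+)\le0,$$

a contradiction.

Finally, suppose that the smallest gap is $\theta/2>0$. Then $(1-\mu)\theta\le0$ gives $\mu\ge1$, so some root tends to $-1/\gamma$. Its first correction obeys (5.6) with a vanishing left side and a non-vanishing right side, which is impossible. ∎

Put $\tilde\gamma=-\gamma_n$. By reflection, Lemma 1 also holds at the left end, with $\gamma,\theta,\mu,s_+$ replaced by $\tilde\gamma,\tilde\theta,\tilde\mu,s_-$. We orient $\varphi$ so that $\gamma\ge\tilde\gamma$, which implies $\gamma>0$.

### 5.4 The vacua

**Lemma 2.** *If $V$ has a non-resonant vacuum, then $k>0$, and:*

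*(M) if the vacuum is a zero of $V$ of order $r\ge2$, then $s_\pm\ge1+2/r$;*

*(N) otherwise, two distinct roots $y_1,y_2$ have weights at least one, so that $s\ge2$, and $\Gamma\,(y_1+y_2)\to-1$ at the vacuum.*

*Proof.* Consider first any zero of $V$, of order $r\ge1$, placed at $\varphi=0$. There $\Gamma=r/(2\varphi)+O(1)$. Inserting a Puiseux series in (5.3) leaves only the behaviors

$$y\mp1\sim\mathrm{const}\cdot\varphi^r\qquad\text{or}\qquad y\sim-\frac{2\varphi}{r+2}.$$

At most one root is of the last kind, since the difference of two such roots would behave as $\varphi^{-r/2}$.

Let $\nu_+,\nu_-,\nu_0$ be the total weights of the three kinds. The constant term of (5.4) and its reflection give

$$s_\pm=2\nu_\pm+\nu_0 .\tag{5.7}$$

For $r\ge2$, the term of order $\varphi$ gives $\nu_0=1+2/r$. Hence $k>0$, all weights are positive, and (M) follows.

Now let $V(\varphi_c)\ne0$, and put $X=1/y$. The vacuum is a fixed point of

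$$\frac{d\varphi}{dA}=X,\qquad \frac{dX}{dA}=(X^2-1)(X+\Gamma),$$

with eigenvalues $\lambda_\pm$. Near it $G$ is holomorphic and $dG/dA=-kG$.

The eigenvalues are distinct, because $\lambda=-\frac12$ is resonant. The lowest Taylor term of $G$ is thus a monomial $\xi_+^{m}\xi_-^{m'}$ in linear eigencoordinates, with $m\lambda_++m'\lambda_-=-k$. Equivalently,

$$(m-m')\,\lambda_+=m'-k .\tag{5.8}$$

We use a classical fact [12]. If the eigenvalue ratio at a planar fixed point is irrational, or exactly one eigenvalue vanishes, then at most two analytic invariant curves pass through the point. They are smooth, and at most one is tangent to each eigendirection.

Suppose that $\lambda_\pm$ lie outside the rational span of $1,\gamma_1,\dots,\gamma_n$. Since $k$ lies in that span by Lemma 1(c), eq. (5.8) forces $m=m'=k$. Both invariant curves are then roots of weight one. On them $\Gamma y\to\lambda_\mp$, and $\lambda_++\lambda_-=-1$.

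The remaining case is $\lambda_+=0$, $\lambda_-=-1$, where $\Gamma$ has a zero of order $\ell\ge2$. Now $m'=k$, so the curve tangent to $X=0$ is a root $y_1$ of weight one. On it $1+\Gamma y_1=y_1'/(y_1^2-1)\to0$, and therefore

$$y_1+\frac1\Gamma=\frac{\ell}{\varphi-\varphi_c}+O(1).$$

The only other possible root with a pole at $\varphi_c$ is $y_2=-1/(\varphi-\varphi_c)+O(1)$. The sum rule requires it to be present, with weight $\ell$. In both cases $k$ is a positive integer, and (N) holds. ∎

### 5.5 The enumeration

We use (M) if $V$ has a multiple zero, and (N) otherwise. In both cases $s>1$ and all weights are positive. Let $\Delta=\gamma+\tilde\gamma$ be the largest gap.

Lemma 1 has two consequences that we shall use repeatedly:

- If $0<\gamma<1$, then $s_+\le1/\gamma$. The same holds for $\tilde\gamma$ and $s_-$.
- If $0<\gamma_n<1$ and $s_-\ge1$, the smallest gap at the left end is at least $\min(1+\gamma_n,\tilde\theta)$, where $\tilde\theta=1/\gamma_n-\gamma_n$. Hence

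$$\gamma_{n-1}\ge\min\left(1+2\gamma_n,\ 1/\gamma_n\right)>1 .\tag{5.9}$$

**Case A: $0<\gamma<1$.**

If $s_-<1$, then (M) fails and (N) gives $s_+>3$. Hence $\gamma<\frac13$, and every gap exceeds $\frac23$. This contradicts $\Delta\le2\gamma$. So $s_-\ge1$, and Lemma 1(b) and (5.9) give $\tilde\gamma>0$.

In case (M), $\gamma,\tilde\gamma\le r/(r+2)$. By Lemma 1(d), $Ve^{-2\gamma\varphi}$ is a polynomial in $e^{-2(1-\gamma)\varphi}$, of degree at least $r$. Thus

$$\frac{2r}{r+2}\ge\Delta\ge r\,(1-\gamma)\ge\frac{2r}{r+2}.$$

Equality holds throughout, and $V$ is of the form (5.1).

In case (N), $1/\gamma+1/\tilde\gamma\ge4$, so $\tilde\gamma\le\frac12$. All gaps are multiples of $1-\tilde\gamma$, and $\Delta<1+\tilde\gamma\le3(1-\tilde\gamma)$. This leaves two options:

- If $\Delta=1-\tilde\gamma$, then $V$ is in family (2), whose vacua are resonant.
- If $\Delta=2(1-\tilde\gamma)$, then $\gamma=2-3\tilde\gamma$ and $\tilde\gamma>\frac13$. The inequality $1/\gamma+1/\tilde\gamma\ge4$ becomes $(2\tilde\gamma-1)(3\tilde\gamma-1)\ge0$. Hence $\gamma=\tilde\gamma=\frac12$, and $V=V_2$.

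**Case B: $\gamma>1$.**

Here $\mu=s$, so (5.5) gives

$$s_+-1=(s-1)\,\frac{\gamma-1}{\gamma}>0,\qquad s_--1=(s-1)\,\frac{\gamma+1}{\gamma}>0 .\tag{5.10}$$

Every gap equals $j\theta/2$ with $j\ge2$. Hence $\gamma_2\le1/\gamma<1$, and $\tilde\gamma>-1$.

Lemma 1 excludes $\tilde\gamma=0$ and $\tilde\gamma=1$. It also excludes $\tilde\gamma>1$, for then $\tilde\mu=s$ would give $s_--1<s-1$.

Suppose that $-1<\tilde\gamma<0$. Eq. (5.9) forces $n=2$. If $j=2$, then $V$ is in family (9). If $j\ge3$, then $\gamma_2>0$ implies $\gamma<\sqrt3$, so the gap is below $2$. It is also below $\tilde\theta$, since $\gamma<1/\gamma_2$. Lemma 1(d) then leaves only the gap $1+\gamma_2$, because $2(1+\gamma_2)$ and $1+\gamma_2+\tilde\theta/2$ both exceed $2$. So $V$ is in family (2). Both families have only resonant vacua, and this range is excluded.

We are left with $0<\tilde\gamma<1$. Put $b=1-\tilde\gamma$. Lemma 1(d), applied at both ends, gives

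$$\Delta=(J-1)\,b=L\,\theta/2,\qquad n\le\min(J,L),$$

with integers $J,L$. Both are at least $3$, since $\gamma+1=Jb>2b$ and $\gamma_n<0<1/\gamma$. Solving these relations gives

$$\gamma=\frac{JL}{JL-2(J-1)},\qquad J\tilde\gamma=J-1-\gamma .$$

At the left end, (5.5) gives $\tilde\mu<1$ and $s_--1\le b/\tilde\gamma$. Combined with (5.10), this yields

$$s_+-1\le\frac{\gamma-1}{J\tilde\gamma}=\frac{2(J-1)}{JL(J-2)-2(J-1)^2}.\tag{5.11}$$

We claim that $s_+\ge2$.

*Proof in case (M).* It suffices to show that $r=2$. We have $J,L\ge n\ge r+1$. With $m=J-1$, eq. (5.11) and $s_+-1\ge2/r$ require

$$r\,(m^2-m-1)\le m^2+1 .$$

This is false for $m\ge r\ge3$.

*Proof in case (N).* Suppose that $s_+<2$. Call a root *heavy* if its weight is at least one, and let $d\ge2$ be the number of heavy roots. Set

$$Z=\prod_{\rm heavy}\frac{y_i+1}{y_i-1}.$$

All exponents are now rational, and the heavy roots are singled out by their multiplicities in $G$. Hence $Z$ is a rational function of $e^{\varphi/N}$ for some integer $N$.

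By (5.3), a root can reach $\pm1$ only at a zero of $V$, and these zeros are simple. At each of them (5.7) gives $\nu_+<1$. So no heavy root tends to $+1$, at most one tends to $0$, and at least $d-1$ tend to $-1$. It follows that $Z/V^{d-1}$ is entire, and is therefore a finite sum of exponentials.

As $\varphi\to+\infty$, $Z$ tends to a non-zero constant. As $\varphi\to-\infty$, all heavy roots tend to $+1$ because $\tilde\mu<1$, and $Z\sim\mathrm{const}\cdot e^{-2bd\varphi}$. The largest exponent of $Z/V^{d-1}$ cannot be below its smallest, so

$$(d-1)\,\Delta\le bd,\qquad\text{that is,}\qquad (d-1)(J-1)\le d .$$

Thus $d=2$, $J=3$ and equality holds, so that $Z=\mathrm{const}\cdot Ve^{-2\gamma\varphi}$. The logarithmic derivative of this identity is

$$-4-2\Gamma\,(y_1+y_2)=2\Gamma-2\gamma .$$

At the vacuum, Lemma 2 turns it into $\gamma=1$, a contradiction. This proves the claim.

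With $s_+\ge2$, eq. (5.11) becomes $L(J-2)\le2(J-1)$, which has three solutions:

| $(J,L)$ | Exponents allowed at both ends | Outcome |
|---|---|---|
| $(3,3)$ | $\frac95,\ -\frac1{15}$ | $\lambda_\pm=-\frac25,-\frac35$, resonant |
| $(3,4)$ | $\frac32,\ \frac23,\ -\frac16$ | $V_6$ |
| $(4,3)$ | $2,\ \frac12,\ -\frac14$ | $V_4$ |

This completes the proof of the theorem. ∎

### 5.6 Consequences

**Arbitrary couplings.** *Let $n\ge3$, and vary one coupling $C_i$ while keeping the others fixed. If $V$ is integrable for uncountably many values of $C_i$, it belongs to $V_2$, $V_4$ or $V_6$, up to reflection.*

Indeed, $V'$ has at least two terms, so vacua always exist.

If $\gamma_i\ne0$, the function $R=V'-2\gamma_iV$ does not depend on $C_i$ and has at least two terms. At a vacuum with $V\neq0$ one has $V''/2V=-\gamma_iR'/R$, which is a non-constant function of $\varphi_c$. Since $\varphi_c$ determines $C_i$, only countably many values of $C_i$ give a resonant vacuum.

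If $\gamma_i=0$, the vacua do not move, and $V''/2V$ either vanishes or is injective in $C_i$. The same conclusion holds.

The theorem then applies, and the form (5.1) occurs for at most two values of $C_i$.

**Minimal degrees.** *If $V_4$ or $V_6$ has a non-resonant vacuum with $V\ne0$, it has no charge of degree below $4$ or $6$, respectively.*

For these families (5.11) gives $s_+=2$, and (5.10) then gives $s_-=4$ or $6$. Any charge yields one of the form $e^{kA}G$, even or odd, of no higher degree. Here $k\neq0$, since $k=0$ would produce a charge with negative $k$, against Lemma 2. Eq. (5.8) does not use parity, so $k$ is a positive integer. Applying Section 5.5 to the square of the charge shows that $G$ has degree $ks_-\geq s_-$ in $Q$.

**Brane supersymmetry breaking.** *An exponential sum with critical leading exponent $\gamma_1=1$ is integrable only if it equals $C_1e^{2\varphi}+C_2$.*

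Lemma 1(a) leaves only charges of the type $A+G$, so $V'$ has no zeros and is a single exponential. This covers the potentials $e^{2\varphi}+e^{2\gamma\varphi}$ of [1] with $0\ne\gamma<1$, as well as their extensions by any number of milder brane terms.

**Plateaus and wells.** The potentials $(1-e^{-a\varphi})^{2m}$, with real $a\ne0$ and integer $m\geq1$, have a Minkowski vacuum and are not in the list. They include the Starobinsky potential and have no charge of any degree. Similarly, a well $C\cosh w\varphi+\Lambda$ with an underdamped or Minkowski minimum is integrable only for $|w|=1$.

## 6. Conclusions

We have enlarged the list of integrable one-scalar cosmologies and proved it complete in a class that contains every exponential sum with an oscillatory minimum. The main results are:

1. The families $V_4$ and $V_6$ are integrable for all couplings, and their solutions follow from linear equations with constant coefficients. They combine a climbing wall, an inflationary slope and an adjustable vacuum energy.
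2. Together with $V_2$ and the powers (5.1), they exhaust the integrable exponential sums with a non-resonant vacuum, in all degrees.
3. No other sum of three or more exponentials remains integrable when one of its couplings is varied freely.

The theorem does not classify the sums whose vacua are all resonant. These include families (2) and (9) of [1] and its Hénon–Heiles-type potentials, and further examples may exist. It also does not address conserved quantities that are not polynomial in the velocities.

## References

[1] P. Fré, A. Sagnotti and A. S. Sorin, Nucl. Phys. B **877** (2013) 1028, arXiv:1307.1910.

[2] R. de Ritis, G. Marmo, G. Platania, C. Rubano, P. Scudellaro and C. Stornaiolo, Phys. Rev. D **42** (1990) 1091.

[3] V. V. Sokolov and A. S. Sorin, Lett. Math. Phys. **107** (2017) 1741, arXiv:1608.08511.

[4] D. Fermi, M. Gengo and L. Pizzocchero, *Integrable scalar cosmologies with matter and curvature*, arXiv:2001.03228.

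[5] M. Bianchi, G. Dibitetto, J. F. Morales and V. Zevola, *Integrable models of inflation beyond slow-roll*, arXiv:2608.06071.

[6] A. D. Polyanin and V. F. Zaitsev, *Handbook of Exact Solutions for Ordinary Differential Equations*, Chapman & Hall/CRC, 2003.

[7] A. V. Yurov and V. A. Yurov, *Friedman vs Abel equations: a connection unraveled*, arXiv:0809.1216.

[8] M. V. Demina, *The method of Puiseux series and invariant algebraic curves*, arXiv:1810.01241.

[9] V. V. Kozlov and D. V. Treshchev, Math. USSR Izv. **34** (1990) 555.

[10] E. Dudas, N. Kitazawa and A. Sagnotti, Phys. Lett. B **694** (2010) 80.

[11] S. MacLane, *The universality of formal power series fields*, Bull. Amer. Math. Soc. **45** (1939) 888.

[12] Yu. Ilyashenko and S. Yakovenko, *Lectures on Analytic Differential Equations*, American Mathematical Society, 2008.
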